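\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\la{\lambda}
\def\La{\Lambda}
\def\de{\delta}
\def\De{\Delta}
\def\ep{\epsilon}

\begin{document}

\title[Liouville type theorems and sharp Hessian estimates]
{Liouville type theorems and sharp Hessian estimates for special Lagrangian equations with eigenvalue constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an entire solution of the special Lagrangian equation, in any dimension and with any phase, is quadratic if its Hessian eigenvalues satisfy $\la_i\la_j\ge-1-\sqrt{1+\la_i^2}$, or if they satisfy $\la_i\la_j\ge-1-\sqrt2$. The first condition is strictly weaker than the Warren--Yuan condition in Ding's Liouville theorem. The second improves the known constant $3/2$ to $1+\sqrt2$. The proofs use new subharmonic functions of the form $\sum_if(\la_i)$, and both conditions are maximal for the existence of such functions. We also prove an interior Hessian estimate under $\la_i\la_j\ge-K$, for every $K$, with the optimal linear exponential dependence on the gradient.
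\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a smooth function on a domain of $\R^n$, and let $M=\{(x,Du(x))\}\subset\R^n\times\R^n=\C^n$ be its gradient graph. We write $\la_1\ge\cdots\ge\la_n$ for the eigenvalues of $D^2u$, and call $\theta_i=\arctan\la_i$ the \emph{angles} of $u$. The special Lagrangian equation with constant phase $\Theta$ is
\begin{equation}\label{SL}
\sum_{i=1}^n\arctan\la_i=\Theta .
\end{equation}
By Harvey--Lawson \cite{HL}, the gradient graph of a solution is calibrated, and hence volume minimizing.

The Liouville problem asks which entire solutions of \eqref{SL} are quadratic. Fu \cite{F} settled the case $n=2$, and Yuan \cite{Y2} the case $|\Theta|>(n-2)\pi/2$. For the remaining phases some hypothesis is needed. Jost--Xin \cite{JX} treated convex solutions with bounded Hessian, and Yuan \cite{Y1} removed the bound by a Lewy rotation. For bounded Hessians, Tsui--Wang \cite{TW} allowed $\inf\la_i\la_j>-\frac32$, and Warren--Yuan \cite{WY} reached the condition
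\begin{equation}\label{WY}
3+\la_i^2+2\la_i\la_j\ge0\qquad\text{for all }i,j .
\end{equation}
Ding \cite{D} proved that \eqref{WY} alone forces $u$ to be quadratic, even after it is relaxed by a small non-explicit constant depending on $n$. In particular $\la_i\la_j\ge-\frac32$ suffices. Liouville theorems of another kind, under lower bounds for $D^2u$ that depend on $n$ and $\Theta$, were found by Ogden--Yuan \cite{OY} and Mooney--Shankar \cite{MS}. For $n\le4$ any lower bound for $D^2u$, and so any lower bound for $\la_i\la_j$, is enough, because graphical special Lagrangian cones are then flat \cite{Y1,NV}. This flatness fails for $n\ge5$, as Bhattacharya--Orriols--Skorobogatova \cite{BOS} recently discovered.

Our main result is the following theorem, which is new for $n\ge5$.

\begin{theorem}\label{main}
Let $u$ be a smooth solution of \eqref{SL} on $\R^n$. Suppose that either
\begin{equation}\label{A}
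\la_i\la_j\ge-1-\sqrt{1+\la_i^2}\qquad\text{on }\R^n\text{ for all }i,j,
\end{equation}
or
\begin{equation}\label{B}
\la_i\la_j\ge-1-\sqrt2\qquad\text{on }\R^n\text{ for all }i,j .
\end{equation}
Then $u$ is a quadratic polynomial.
\end{theorem}

In terms of angles, \eqref{A} reads $|2\theta_i-\theta_j|\le\pi$. It is implied by \eqref{WY}. Indeed, let $\la_i\la_j<0$, $t=\min\{|\la_i|,|\la_j|\}$ and $s=\sqrt{1+t^2}$. Then \eqref{WY} gives $2t^2\le2|\la_i\la_j|\le3+t^2$. Hence $s\le2$ and
$$|\la_i\la_j|\le1+s^2/2\le1+s,$$
where the last inequality is strict unless $t=\sqrt3$. Neither of \eqref{A}, \eqref{B} implies the other. As in \cite{D}, both conditions may be relaxed by a dimensional constant, and it is enough to assume $u\in C^{1,1}_{\rm loc}$ (Theorem \ref{Liou}).

Condition \eqref{WY} comes from the subharmonicity of $\log\det(I+(D^2u)^2)$ on $M$. We consider instead all functions $\sum_if(\theta_i)$, and choose $f$ by solving a differential equation along the boundary of the constraint. This exhausts what such functions can give.

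\begin{theorem}\label{limit}
Let $n\ge3$ and $K>1$. There is a non-affine $f\in C^2(-\frac\pi2,\frac\pi2)$ such that $\sum_if(\theta_i)$ is subharmonic on the graph of every local solution of \eqref{SL}, of any phase, with $\la_i\la_j\ge-K$, if and only if $K\le1+\sqrt2$.
\end{theorem}

Condition \eqref{A} is maximal in the same sense (Theorem \ref{max}). These statements concern the method, and we have not found the best constant in the Liouville theorem itself. For $C^{1,1}$ solutions and $n\ge5$ that constant is finite, by the cone of \cite{BOS}. For smooth solutions and $n\ge5$ we could neither prove nor disprove the Liouville theorem under $\la_i\la_j\ge-K$ with $K$ arbitrary.

For interior Hessian estimates we do reach every $K$. Let us recall the earlier results. Warren--Yuan \cite{WY} obtained an estimate under a strict form of \eqref{WY} when the gradient is small. Chen--Warren--Yuan \cite{CWY} treated convex solutions, and Wang--Yuan \cite{WaY} the phases $|\Theta|\ge(n-2)\pi/2$. Under \eqref{WY}, Ding \cite{D} bounded $|D^2u(0)|$ by $C\exp(C\sup_{B_1}|Du|^n)$. Mooney--Shankar \cite{MS} obtained a linear exponent when $-(n-2)\frac\pi2<\Theta<\frac\pi2$ and $\theta_n\ge(\Theta-\frac\pi2)/(n-1)$.

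\begin{theorem}\label{Hess}
Let $K\ge1$, and let $u$ be a smooth solution of \eqref{SL} on $B_R\subset\R^n$ with $\la_i\la_j\ge-K$ for all $i,j$. Then
$$|D^2u(0)|\le C\exp\Big(\frac CR\sup_{B_R}|Du-Du(0)|\Big),$$
where $C$ depends only on $n$ and $K$.
\end{theorem}

Since \eqref{WY} implies $\la_i\la_j\ge-3$, this improves both the hypothesis and the exponent of \cite[Theorem 1.3]{D}. The linear exponent is optimal already for convex solutions, by \cite[Theorem 1.3]{MS}.

\section{Lewy rotation and tangent cones for special Lagrangian graphs}

This section recalls the reduction of the Liouville problem to cones, following \cite{Y1,WY,D}. A $C^{1,1}_{\rm loc}$ function is called a solution if it satisfies \eqref{SL} almost everywhere. Its graph is still calibrated, so it is a stationary varifold of multiplicity one.

Suppose $\la_i\la_j\ge-K$ with $K\ge1$. Replacing $u$ by $-u$, we may assume $\Theta\ge0$. As observed in \cite[Lemma 4.1]{D}, $u$ is then semiconvex: if $\la_n=-t\le-1$, then $\frac\pi4\le\arctan t\le(n-1)\arctan(K/t)\le nK/t$. Thus
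\begin{equation}\label{semi}
D^2u\ge-\La,\qquad \La=2nK .
\end{equation}
Let $u$ be entire and put $\tau=\arctan\frac1{2\La}$. The map
$$x\mapsto x\cos\tau+Du\sin\tau=\sin\tau\,D(u+\La|x|^2)$$
is the gradient of a uniformly convex function, so it is a locally bi-Lipschitz homeomorphism of $\R^n$. Hence $e^{-\sqrt{-1}\tau}M$ is the gradient graph of an entire solution $\bar u$, the \emph{Lewy rotation} of $u$. At corresponding points,
\begin{equation}\label{rot}
\bar\theta_i=\theta_i-\tau,\qquad -3\La\le D^2\bar u\le2\La .
\end{equation}

\begin{proposition}\label{cone}
Let $\mathcal K_1\supset\mathcal K_2\supset\cdots$ be compact sets of symmetric matrices with intersection $\mathcal K$. Suppose that for each $k$ there is a non-quadratic entire $C^{1,1}$ solution $w_k$, of some phase, with $D^2w_k\in\mathcal K_k$ a.e. Then there are a non-quadratic entire $C^{1,1}$ solution $w$ and a subspace $V\subset\R^n$ of codimension at least two with the following properties. The function $w$ is smooth on $\R^n\setminus V$, and there $D^2w$ takes values in $\mathcal K$ and is invariant under dilations and under translations along $V$.
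\end{proposition}

\begin{proof}
Consider any sequence of entire solutions with uniformly bounded Hessians, vanishing to first order at $0$. A subsequence converges in $C^1_{\rm loc}$, and its phases converge. The difference of two terms solves a linear uniformly elliptic equation whose right side is the difference of the phases. By the $W^{2,\delta}$ estimate \cite[Proposition 7.4]{CC}, the Hessians converge locally in measure. So the limit is a solution, closed constraints on the Hessian pass to the limit, and the graphs converge as varifolds. By the monotonicity formula \cite[\S17]{S}, blow-ups and blow-downs of such a solution converge subsequentially to solutions whose graphs are cones.

A blow-down of $w_k$ is not quadratic. Otherwise the density ratios of the graph of $Dw_k$ would all equal one, and this graph would be a cone, equal to its flat blow-down. By Allard's theorem \cite[Theorem 24.2]{S}, the blow-down has density at least $1+\eta_n$ at the vertex, with $\eta_n>0$ depending only on $n$. Letting $k\to\infty$, we get a non-flat cone whose potential has Hessian in $\mathcal K$ a.e.

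Among all such cones choose one, the graph $\Gamma$ of $Dw$, for which the subspace $S=\{p:\Gamma+p=\Gamma\}$ has the largest dimension. Let $V$ be the projection of $S$ to the first factor $\R^n$. A tangent cone at $p\in\Gamma\setminus S$ is invariant under $S+\R p$, so it is a plane. By Allard's theorem, $w$ is smooth outside $V$. The invariance of $D^2w$ follows from that of $\Gamma$.

Clearly $V\ne\R^n$. If $V$ were a hyperplane, $D^2w$ would be constant on each side, and the two values would differ by a matrix of rank at most one, since $w\in C^1$. This matrix is semidefinite, so it vanishes by \eqref{SL}, and $w$ would be quadratic.
\end{proof}

\section{Subharmonic functions on special Lagrangian graphs}

Let $u$ be a smooth solution. The induced metric of $M$ is $g=I+(D^2u)^2$, and $\De_M=g^{kl}\partial_{kl}$ because $M$ is minimal. At a point where $D^2u$ is diagonal, put
$$e_k=\cos\theta_k\,\partial_k,\qquad h_{ijk}=\cos\theta_i\cos\theta_j\cos\theta_k\,u_{ijk}.$$
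Then $\{e_k\}$ is $g$-orthonormal and $h$ is the second fundamental form. For a $C^1$ function $\phi$ define
\begin{gather*}
A(s,t)=(\phi(s)-\phi(t))\cot(s-t),\qquad A(s,s)=\phi'(s),\\
T(r,s,t)=A(r,s)+A(r,t)+A(s,t).
\end{gather*}

\begin{lemma}\label{Lap}
Let $f\in C^2$, $\phi=f'$ and $F=\sum_if(\theta_i)$. Then $F\in C^2$, $e_kF=\sum_i\phi(\theta_i)h_{iik}$, and
\begin{equation}\label{DF}
\De_MF=\sum_{i,j,k}A(\theta_i,\theta_j)h_{ijk}^2=\frac13\sum_{i,j,k}T(\theta_i,\theta_j,\theta_k)h_{ijk}^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $F=\operatorname{tr}G(D^2u)$ with $G=f\circ\arctan$. The function $\operatorname{tr}G$ is $C^2$ on symmetric matrices. At a diagonal matrix its first two derivatives in the direction $X$ are
$$\sum_iG'(\la_i)X_{ii},\qquad\sum_{i,j}\frac{G'(\la_i)-G'(\la_j)}{\la_i-\la_j}X_{ij}^2,$$
with difference quotients read as derivatives when $\la_i=\la_j$. (This is elementary for polynomials and follows in general by approximation.) The formula for $e_kF$ follows. Differentiating \eqref{SL} twice in the same way gives
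$$\De_Mu_{ii}=\sum_{j,k}\frac{(\la_j+\la_k)u_{ijk}^2}{(1+\la_j^2)(1+\la_k^2)} .$$
Write $\phi_i=\phi(\theta_i)$, so that $G'(\la_i)=\phi_i/(1+\la_i^2)$. By the symmetry of $h$,
$$\De_MF=\sum_{i,j,k}\Big(\phi_i\la_j+\phi_j\la_i+\frac{\phi_i(1+\la_j^2)-\phi_j(1+\la_i^2)}{\la_i-\la_j}\Big)h_{ijk}^2 .$$
The bracket equals $(\phi_i-\phi_j)(1+\la_i\la_j)/(\la_i-\la_j)=A(\theta_i,\theta_j)$.
\end{proof}

For $\phi=\tan$ and $v=\sqrt{\det g}$ we recover the formula used in \cite{Y1,TW,WY,D},
\begin{equation}\label{logv}
\De_M\log v=\sum_{i,j,k}(1+\la_i\la_j)h_{ijk}^2 .
\end{equation}

We now describe constraints by the intervals in which the angles may lie. A \emph{profile} is a decreasing Lipschitz map $\beta$ of $[0,\frac\pi2]$ onto itself such that $\beta\circ\beta=\mathrm{id}$ and
$$\de(\alpha):=\alpha+\beta(\alpha)-\tfrac\pi2>0\qquad\text{for }0<\alpha<\tfrac\pi2 .$$
Note that $\de\circ\beta=\de$ and $\de(0)=\de(\frac\pi2)=0$. A tuple of angles is \emph{$\beta$-admissible} if it lies in $[-\beta(\alpha),\alpha]$ for some $\alpha\in[0,\frac\pi2]$. Set
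$$I(\beta)=\int_0^{\pi/2}2\tan\de\,\sec^2\de\;d\alpha .$$

Since $(1+\sec\alpha)/\tan\alpha=\cot\frac\alpha2$, the inequality in \eqref{A} is admissibility for
$$\beta_*(\alpha)=\min\{\tfrac{\pi-\alpha}2,\ \pi-2\alpha\},\qquad\text{with}\quad \de(\alpha)=\min\{\tfrac\alpha2,\ \tfrac\pi2-\alpha\}.$$
Here $\de\le\frac\pi6$ and $I(\beta_*)=3\tan^2\frac\pi6=1$. For $K>1$, the inequality $\la_i\la_j\ge-K$ is admissibility for $\beta_K(\alpha)=\arctan(K\cot\alpha)$. In this case, with $x=\tan\alpha$,
\begin{equation}\label{deK}
\tan\de=\frac{(K-1)x}{K+x^2},\qquad\sec^2\de=\frac{(1+x^2)(K^2+x^2)}{(K+x^2)^2},
\end{equation}
and therefore
\begin{equation}\label{IK}
I(\beta_K)=\int_0^\infty\frac{2(K-1)x(K^2+x^2)}{(K+x^2)^3}\,dx=\frac{K^2-1}{2K}.
\end{equation}
Put $\kappa=1+\sqrt2$, so that $\kappa^2=2\kappa+1$. Then $I(\beta_\kappa)=1$, and again $\de\le\frac\pi6$, because $\tan\de\le1/\sqrt{2\kappa}$.

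For $\beta\in\{\beta_*,\beta_\kappa\}$, let $\phi$ be the odd function with
\begin{equation}\label{phi}
\phi'=2\tan\de\,\sec^2\de\quad\text{on }[0,\tfrac\pi2],\qquad\phi'=0\quad\text{on }[\tfrac\pi2,\infty).
\end{equation}
It is $C^1$ on $\R$ and strictly increasing on $[-\frac\pi2,\frac\pi2]$. Moreover
\begin{equation}\label{N}
\phi(\alpha)+\phi(\beta(\alpha))=\sec^2\de(\alpha).
\end{equation}
Indeed, both sides have the derivative $2\de'\tan\de\sec^2\de$, and they agree at $\alpha=0$ because $I(\beta)=1$. The next lemma is the main step.

\begin{lemma}\label{three}
Let $\beta\in\{\beta_*,\beta_\kappa\}$, and let $\phi$ be given by \eqref{phi}.
\begin{itemize}
\item[(i)] $T(r,s,t)\ge0$ for every $\beta$-admissible triple.
\item[(ii)] If $(s,t)$ is $\beta$-admissible, $0<|s|<\frac\pi2$ and $T(s,s,t)=0$, then $|t|=\beta(|s|)$.
\end{itemize}
\end{lemma}

\begin{proof}
Both $T$ and admissibility are unchanged when all angles change sign.

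(ii) We may assume $s>0$, so that $-\beta(s)\le t\le\frac\pi2$. We have $T(s,s,t)=\phi'(s)+2A(s,t)$, which is positive if $|s-t|\le\frac\pi2$. As $t$ decreases from $s-\frac\pi2$, the factors $\phi(s)-\phi(t)$ and $-\cot(s-t)$ both increase, so $T(s,s,t)$ strictly decreases. By \eqref{phi} and \eqref{N} it reaches zero exactly at $t=-\beta(s)$.

(i) By continuity and symmetry we may assume $r>s>t$ and $a:=r-s\le b:=s-t$. Let $\ell=a+b\le\frac{2\pi}3$. Then
\begin{equation}\label{T1}
T=(\phi(r)-\phi(s))(\cot a+\cot\ell)+(\phi(s)-\phi(t))(\cot b+\cot\ell).
\end{equation}
The first term is nonnegative since $a+\ell\le\pi$, and so is the second if $b+\ell\le\pi$.

Suppose $b+\ell>\pi$. Then $\ell>\frac\pi2$, which forces $0<r<\frac\pi2$ and $-\beta(r)\le t<0$. Since $\cot b+\cot\ell<0$, both terms of \eqref{T1} decrease when $t$ is lowered. So we may assume $t=-\beta(r)$. Writing $\de=\de(r)$, we then have $\ell=\frac\pi2+\de$ and $a<2\de$, and by \eqref{N}
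\begin{equation}\label{T2}
T=(\phi(r)-\phi(s))(\cot a-\cot b)+\sec^2\de\,(\cot b+\cot\ell).
\end{equation}
As $\cot a\ge\cot b$, it remains to bound $\phi(r)-\phi(s)$ from below.

\smallskip
\emph{Case 1: $\beta=\beta_*$.} Here $a<2\de\le r$, and $\de(r-\sigma)\ge\de-\sigma/2$ for $0\le\sigma\le a$. Put $p=a/2$ and $q=\de-p>0$. Integrating \eqref{phi} gives
$$\phi(r)-\phi(s)\ge2(\sec^2\de-\sec^2q)=\frac{2\sin p\,\sin(p+2q)}{\cos^2\de\,\cos^2q}.$$
Also
$$\cot a-\cot b=\frac{\cos(3p-q)}{\sin2p\,\sin b},\qquad\cot b+\cot\ell=-\frac{\sin2q}{\cos\de\,\sin b}.$$
By \eqref{T2} it suffices to show
$$\sin(p+2q)\cos(p+q)\cos(3p-q)-\cos p\,\cos^2q\,\sin2q\ge0 .$$
Let $X=\tan p$ and $Y=\tan q$. After division by $\cos^5p\,\cos^4q$, the left side becomes
$$(X+2Y-XY^2)(1-XY)(1-3X^2+3XY-X^3Y)-2Y(1+X^2)^2=XQ,$$
where
$$Q=1-3X^2-8XY+Y^2(3-8XY+4X^2+X^4)+X^2Y^4(3-X^2).$$
Since $p+q\le\frac\pi6$, we have $X,Y\le1/\sqrt3$ and $3(X+Y)^2\le(1-XY)^2$. The latter says that $1-3X^2-8XY\ge Y^2(3-X^2)$. Hence $Q\ge Y^2(6-8XY)\ge0$.

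\smallskip
\emph{Case 2: $\beta=\beta_\kappa$.} Put $x=\tan r$, $y=\tan s$ and $z=-\tan t=\kappa/x$, so that $-z<y<x$. Define
$$\sigma(y)=\frac{y^2}{\kappa+y^2},\qquad P(\sigma)=\sigma+\frac{\sigma(1-\sigma)}\kappa .$$
Then $P'(\sigma(x))=\frac{\sqrt2(\kappa^2+x^2)}{\kappa(\kappa+x^2)}$. Comparing derivatives by means of \eqref{deK}, we find $\phi(\alpha)=P(\sigma(\tan\alpha))$ on $[0,\frac\pi2)$. Thus $\phi(s)\le P(\sigma(y))$ for either sign of $s$. Since $P$ is concave,
$$\phi(r)-\phi(s)\ge P'(\sigma(x))(\sigma(x)-\sigma(y))=\sec^2\de\,\frac{\sqrt2\,(x^2-y^2)}{(1+x^2)(\kappa+y^2)} .$$
From $\cot a=\frac{1+xy}{x-y}$, $\cot b=\frac{1-yz}{y+z}$ and $\cot\ell=\frac{1-\kappa}{x+z}$ we get
$$\cot a-\cot b=\frac{E_1}{(x-y)(y+z)},\qquad\cot b+\cot\ell=-\frac{E_2}{(x+z)(y+z)},$$
where
$$E_1=(z-x)(1-y^2)+2(\kappa+1)y,\qquad E_2=(z^2+2\kappa-1)y+(\kappa-2)z-x .$$
By \eqref{T2}, $T$ is at least a positive multiple of
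\begin{multline*}
\sqrt2\,(x+z)(x+y)E_1-(1+x^2)(\kappa+y^2)E_2\\
=(x-y)\big(x^2+z^2+\kappa(x^2+z^2+4)y^2\big)>0 .
\end{multline*}
The last identity is checked by comparing the coefficients of $1,y,y^2,y^3$, using $xz=\kappa$, $\sqrt2=\kappa-1$ and $\kappa^2=2\kappa+1$.
\end{proof}

The coefficients in \eqref{DF} can vanish, so the equality case needs an argument. We allow a shift of the angles, to accommodate the Lewy rotation.

\begin{proposition}\label{strong}
Let $\beta\in\{\beta_*,\beta_\kappa\}$, let $f$ be a primitive of the function $\phi$ in \eqref{phi}, and let $\tau\in\R$. Let $w$ be a smooth solution on a connected open set, such that the shifted angles $\vartheta_i=\arctan\la_i(D^2w)+\tau$ are everywhere $\beta$-admissible. Then $F=\sum_if(\vartheta_i)$ is subharmonic on the graph of $Dw$. If $F$ attains its maximum, then $w$ is quadratic.
\end{proposition}

\begin{proof}
Lemma \ref{Lap} for $f(\cdot+\tau)$ and Lemma \ref{three}(i) give the subharmonicity. If $F$ attains its maximum, it is constant, and so
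\begin{equation}\label{zero}
T(\vartheta_i,\vartheta_j,\vartheta_k)\,h_{ijk}^2=0\qquad\text{for all }i,j,k.
\end{equation}
On a dense open set the multiplicities of the eigenvalues are locally constant. There the $\vartheta_i$ are smooth, there are smooth local eigenframes $\{e_k\}$, and $e_k\vartheta_i=h_{iik}$.

Suppose $e_k\vartheta_i\ne0$ on some open subset. After shrinking it, we may assume $0<|\vartheta_i|<\frac\pi2$. By \eqref{zero} and Lemma \ref{three}(ii), $|\vartheta_i|=\beta(|\vartheta_k|)$ on this subset. In particular $0<|\vartheta_k|<\frac\pi2$, so $T(\vartheta_k,\vartheta_k,\vartheta_k)=3\phi'(\vartheta_k)>0$, and \eqref{zero} gives $e_k\vartheta_k=h_{kkk}=0$. Since $\beta$ is Lipschitz, it follows that $e_k\vartheta_i=0$, a contradiction.

Thus the smooth functions $\De w$ and $|D^2w|^2$ have zero gradient on a dense set, and are constant. Here $\De$ is the Euclidean Laplacian. Hence $0=\frac12\De|D^2w|^2=|D^3w|^2$.
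\end{proof}

We close the section by showing that the two profiles cannot be enlarged.

\begin{theorem}\label{max}
Let $n\ge3$ and let $\beta$ be a profile. Suppose that $f\in C^2(-\frac\pi2,\frac\pi2)$ is not affine, and that $\sum_if(\theta_i)$ is subharmonic for every local solution, of any phase, with $\beta$-admissible angles. Then $I(\beta)\le1$. In particular, if $\beta\ge\beta_*$ then $\beta=\beta_*$, and if $\beta\ge\beta_\kappa$ then $\beta=\beta_\kappa$.
\end{theorem}

\begin{proof}
Let $0<\alpha<\frac\pi2$ and $s,t\in(-\beta(\alpha),\alpha)$. The polynomial
$$\tfrac12(x_1^2+x_2^2)\tan s+\tfrac12x_3^2\tan t+x_1x_2x_3$$
solves \eqref{SL} with $\Theta=2s+t$ up to an error $O(|x|^2)$. The Cauchy--Kovalevskaya theorem, with the Cauchy data of this polynomial on $\{x_n=0\}$, gives a local solution with the same $3$-jet at $0$. Its angles are admissible near $0$. By \eqref{DF}, $T(s,s,t)\ge0$ for $\phi=f'$.

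Taking $s=t$ gives $f''\ge0$. By symmetry, the inequality $T(s,s,t)\ge0$ also holds for $\psi(\theta)=f'(\theta)-f'(-\theta)$ in place of $\phi$. The function $\psi$ is odd, nondecreasing and not identically zero. Letting $s\to\alpha$ and $t\to-\beta(\alpha)$, we obtain
\begin{equation}\label{nec}
\psi'(\alpha)\ge2N(\alpha)\tan\de(\alpha),\qquad N:=\psi+\psi\circ\beta .
\end{equation}

We claim $N>0$ on $(0,\frac\pi2)$. Otherwise $\psi=0$ on $[0,\alpha_0]$, where $\alpha_0$ is the fixed point of $\beta$. Then \eqref{nec} gives $N=0$ on $(0,\alpha_0)$, and so $\psi\equiv0$, which is false.

Let $\rho=\psi/N\in[0,1]$. Using \eqref{nec} at $\alpha$ and at $\beta(\alpha)$, and $\beta'\le0$, we get almost everywhere
$$\rho'=\frac{(1-\rho)\psi'-\rho\,(\psi'\circ\beta)\beta'}N\ge2\tan\de\,(1-\rho-\rho\beta')=2\tan\de\,(1-\rho\de').$$
That is, $(\rho\sec^2\de)'\ge2\tan\de\sec^2\de$. Since $\de$ vanishes at both endpoints, integration gives $I(\beta)\le1$. The last assertion holds because $I$ is strictly increasing in $\beta$ and $I(\beta_*)=I(\beta_\kappa)=1$.
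\end{proof}

Theorem \ref{limit} follows from Proposition \ref{strong}, Theorem \ref{max} and \eqref{IK}.

\section{Liouville type theorems for entire solutions}

The following statement contains Theorem \ref{main}.

\begin{theorem}\label{Liou}
There is $\ep_n>0$, depending only on $n$, with the following property. Let $u\in C^{1,1}_{\rm loc}(\R^n)$ solve \eqref{SL}. Suppose that either
\begin{equation}\label{Ae}
\la_i\la_j\ge-1-\sqrt{1+\la_i^2}-\ep_n\qquad\text{a.e., for all }i,j,
\end{equation}
or
\begin{equation}\label{Be}
\la_i\la_j\ge-1-\sqrt2-\ep_n\qquad\text{a.e., for all }i,j .
\end{equation}
Then $u$ is a quadratic polynomial.
\end{theorem}

\begin{proof}
Suppose not. Then there are non-quadratic solutions $u_k$ with nonnegative phases, all satisfying the same one of \eqref{Ae}, \eqref{Be} with $1/k$ in place of $\ep_n$. Let $\beta=\beta_*$ in the first case and $\beta=\beta_\kappa$ in the second.

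In both cases $\la_i\la_j\ge-6$. For \eqref{Ae}, note that if $\la_i\la_j<0$ and $t=\min\{|\la_i|,|\la_j|\}$, then $t^2\le|\la_i\la_j|\le3+t$, whence $t\le3$. So \eqref{semi} holds with $\La=12n$, and the Lewy rotations $\bar u_k$ are defined with an angle $\tau$ independent of $k$.

Let $Z_k\subset[-\arctan\La,\frac\pi2]^n$ be the closure of the set of angle tuples that satisfy $\la_i\ge-\La$ and the inequalities imposed on $u_k$. Every tuple in $\bigcap_kZ_k$ is $\beta$-admissible. This is clear if all its angles are less than $\frac\pi2$. If one angle equals $\frac\pi2$, then the bound $\la_i\la_j\ge-6$ for approximating tuples puts all angles in $[0,\frac\pi2]$.

Let $\mathcal K_k$ be the set of symmetric matrices with eigenvalues $\tan(\theta_i-\tau)$ for some $\theta\in Z_k$. These sets are compact and decreasing, and $D^2\bar u_k\in\mathcal K_k$ a.e.\ by \eqref{rot}. Proposition \ref{cone} yields a non-quadratic solution $w$, smooth on the connected set $\R^n\setminus V$, whose angles shifted by $\tau$ are $\beta$-admissible. The function $F$ of Proposition \ref{strong} is invariant under dilations and under translations along $V$. So its maximum over the unit sphere of $V^\perp$ is its maximum over $\R^n\setminus V$. By Proposition \ref{strong}, $w$ is quadratic, a contradiction.
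\end{proof}

\section{Hessian estimates with linear exponential dependence}

We now prove Theorem \ref{Hess}. As in \cite{D,MS}, we apply the weak Harnack inequality along a chain of balls in rotated coordinates. In \cite{D} the supersolution is obtained from a curvature estimate, which rests on the Liouville theorem. The next lemma avoids this step, and so works for every $K$. Throughout, we assume $\Theta\ge0$, so that \eqref{semi} holds, and $C$ denotes constants depending only on $n,K$.

\begin{lemma}\label{super}
Let $u$ be a smooth solution with $\Theta\ge0$ and $\la_i\la_j\ge-K$, and let $c=(49nK^2)^{-1}$. There is a locally Lipschitz superharmonic function $\omega$ on $M$ with $C^{-1}v^{-c}\le\omega\le v^{-c}$.
\end{lemma}

\begin{proof}
On the open set $U=\{\la_1>20K\}$ we have $\la_n\ge-\frac1{20}$, and hence $\theta_1-\theta_n\le\frac\pi2+\frac1{20}$. For $\phi(\theta)=\theta$, the quantity $T(\theta_i,\theta_j,\theta_k)$ is the sum of $d\cot d$ over the three mutual distances $d$ of the angles. The function $d\cot d$ decreases on $(0,\pi)$. On $U$ the smallest distance is less than $0.82$, so it contributes more than $\frac34$, while each of the other two contributes more than $-\frac1{10}$. Thus $T\ge\frac12$, and Lemma \ref{Lap} gives
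$$\De_M\sum_i\theta_i^2\ge\frac13|h|^2\qquad\text{on }U.$$
By \eqref{logv}, $\De_M\log v\ge\sum_{i,k}\la_i^2h_{iik}^2-K|h|^2$. Let $H=\log v+3K\sum_i\theta_i^2$. Then $e_kH=\sum_i(\la_i+6K\theta_i)h_{iik}$ and $|\la_i+6K\theta_i|\le7K|\la_i|$. Therefore
$$\De_MH\ge\sum_{i,k}\la_i^2h_{iik}^2\ge c|\nabla_MH|^2\qquad\text{on }U,$$
so $e^{-cH}$ is superharmonic on $U$.

By \eqref{semi} there is $H_0=H_0(n,K)>0$ with $H<H_0$ outside $U$. Put $\omega=\min\{e^{-cH},e^{-cH_0}\}$. It is superharmonic on each of the open sets $U$ and $\{H<H_0\}$, which cover $M$. The bounds follow from $v\ge1$ and $0\le H-\log v\le C$.
\end{proof}

To find short chains we use the following result. A curve $\gamma$ in $\R^n$ is \emph{self-contracted} if $|\gamma(t_2)-\gamma(t_3)|\le|\gamma(t_1)-\gamma(t_3)|$ whenever $t_1\le t_2\le t_3$. The length of such a curve is at most a dimensional constant times its diameter \cite[Theorem 3.3]{DDDL}. For Lipschitz curves this goes back to Manselli--Pucci \cite{MP}.

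\begin{proof}[Proof of Theorem \ref{Hess}]
After scaling and subtracting a linear function, we may assume $R=1$, $Du(0)=0$ and $L=\sup_{B_1}|Du|<\infty$. Let $w=u+\La|x|^2$, so that $D^2w\ge\La\ge2$. We use $\xi=Dw(x)$ as coordinates on $M$, and set $E=Dw(B_{1/2})\subset B_{L+\La}$. By uniform convexity, $B_1(\xi)\subset Dw(B_1)$ for every $\xi\in E$.

In these coordinates the metric has eigenvalues $(1+\la_i^2)/(\la_i+2\La)^2$, which lie in $[(1+4\La^2)^{-1},2]$. So the function $\omega$ of Lemma \ref{super} is a positive supersolution of a uniformly elliptic equation in divergence form. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives
\begin{equation}\label{Har}
\int_{B_{1/2}(\xi)}\omega\le C\,m(\xi),\qquad m(\xi):=\inf_{B_{1/4}(\xi)}\omega,\qquad\xi\in E .
\end{equation}
In particular,
\begin{equation}\label{step}
m(\xi')\le C\,m(\xi)\qquad\text{for }\xi,\xi'\in E\text{ with }|\xi-\xi'|\le\tfrac14 .
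\end{equation}

We claim that each $\xi\in E$ is joined to $0$ by a curve in $E$ of length at most $C(1+L)$. Let $w^*$ be the Legendre transform of $w$, and solve $\gamma'=-Dw^*(\gamma)$ with $\gamma(0)=\xi$. The point $x(t)=Dw^*(\gamma(t))$ satisfies
$$\frac d{dt}|x|^2=-2\big\langle(D^2w)^{-1}x,x\big\rangle .$$
Since $D^2w$ is positive and bounded on $\overline B_{1/2}$, the curve exists for all $t\ge0$, stays in $E$, and tends to $Dw(0)=0$. For $t\le t'$, the convexity of $w^*$ gives
$$\frac d{dt}|\gamma(t)-\gamma(t')|^2=2\big\langle Dw^*(\gamma(t)),\gamma(t')-\gamma(t)\big\rangle\le2w^*(\gamma(t'))-2w^*(\gamma(t))\le0 .$$
Thus $\gamma$ is self-contracted, and the claim follows.

Iterating \eqref{step} along this curve, starting from $0$, we get $m(\xi)\le e^{C(1+L)}\omega(0)$ for all $\xi\in E$. The set $E$ is covered by at most $C(1+L)^n$ balls of radius $\frac12$ centered in $E$. So \eqref{Har} gives
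$$\int_E\omega\,d\xi\le e^{C(1+L)}\omega(0)\le e^{C(1+L)}v(0)^{-c}.$$
On the other hand $\det D^2w\ge2^{-n/2}v$, and hence
$$\int_E\omega\,d\xi=\int_{B_{1/2}}\omega\det D^2w\,dx\ge C^{-1}\int_{B_{1/2}}v^{1-c}\,dx\ge C^{-1}.$$
Therefore $v(0)\le e^{C(1+L)}$. Since $|D^2u|\le v$, the theorem is proved.
\end{proof}

\end{document}
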